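\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\mW}{m_{\rm W}}
\newcommand{\mZ}{m_{\rm Z}}
\newcommand{\kW}{\kappa_{\rm W}}
\newcommand{\kZ}{\kappa_{\rm Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{After LEP: Decay-Independent Limits on the HZZ Coupling\\ in General Higgs Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two tree-level upper bounds are derived on the HZZ coupling of additional Higgs
bosons, for arbitrary decay modes and arbitrary scalar multiplets. The first holds
for every mass and has optimal coefficients; the second covers the LEP mass range
and does not depend on the multiplets. With published LHC data, and provided that
the charged Higgs bosons have the masses and decays assumed in the LHC searches,
a Higgs boson with Standard Model HZZ coupling is excluded up to 119~GeV.
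The direct decay-independent limit is 81~GeV.
\end{abstract}

The LEP experiments set limits on $\xi^2$, where
$\xi=g_{\rm HZZ}/g_{\rm HZZ}^{\rm SM}$ compares the HZZ coupling with that of the
Standard Model (SM). For $\xi=1$ the review of 2001~\cite{sopczak} reports mass
limits between 108 and 114~GeV, each for a particular decay mode. The final limit
for SM decays is 114.4~GeV~\cite{lepfinal}. For arbitrary decays it is only
81~GeV~\cite{opal}. The LHC measurements of the 125~GeV boson extend the limit to
all masses and decays if the Higgs sector consists of doublets and singlets, but the
argument fails for larger multiplets.

This gap is addressed by Eqs.~(\ref{first}) and~(\ref{second}), which to our knowledge
are new. No data are reanalysed. The numerical limits are indirect and rest on
conditions that are stated in Sections~1 and~5.

\section{The 125 GeV Higgs Boson}

Let $\kW$ and $\kZ$ be the couplings of the 125~GeV boson relative to the SM.
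Fits with free W, Z, fermion and loop-induced couplings give
$\kW=1.05\pm0.06$, $\kZ=0.99\pm0.06$ (ATLAS) and
$\kW=1.02\pm0.08$, $\kZ=1.04\pm0.07$ (CMS)~\cite{nature}.
The plain averages are $1.035\pm0.070$ and $1.015\pm0.065$ for fully correlated
errors, which is the least favourable case. In the Gaussian approximation the lower
limits are 0.920 and 0.908 at 95\% CL.

The fits assume that there are no new decay modes. If such modes have a branching
fraction $b$, the rates equal those obtained by multiplying every coupling by
$\sqrt{1-b}$. The true couplings are then larger than the fitted ones, and the lower
limits remain valid. A vanishing charm coupling would instead reduce $\kappa^2$ by the
charm share of the width, about 3\%. With this reduction,
\begin{equation}
1-\kW^2<0.20,\qquad 1-\kZ^2<0.20 .
\label{kappa}
\end{equation}
The newer combinations~\cite{comb26} can be substituted for this conservative input.

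It is assumed throughout that other Higgs bosons do not feed the event samples of
these fits. This is the only condition on the decays of the additional neutral
bosons. It would fail, for example, for a $\rm b\bar b$ resonance that is not resolved
from the 125~GeV peak.

For doublets and singlets the neutral bosons obey $\sum_i\xi_i^2=1$~\cite{ghw}. The
additional ones therefore have $\sum\xi_i^2<0.20$ in total. This argument is well
known~\cite{robens}. Larger multiplets can give $\sum_i\xi_i^2>1$~\cite{cdh}.
The unitarity sum rules for $\rm WW\to WW$ and $\rm WW\to ZZ$ do not contain this sum,
and $\rm ZZ\to ZZ$ scattering gives no sum rule.

\section{A General Higgs Sector}

The gauge group is $SU(2)\times U(1)$, and $Q=T_3+Y$ is unbroken. Any finite set of
scalar multiplets is allowed. Neither CP nor custodial symmetry is assumed.
All relations are at tree level, with $\rho=1$.

The scalar fields form a real vector $\chi$ with kinetic term
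$\frac12|\partial\chi-i{\cal A}\chi|^2$, where
\[
{\cal A}=\frac{g}{\sqrt2}\,(W^+T_++W^-T_-)
+\frac{g}{\cos\theta_{\rm W}}\,Z\,(T_3-Q\sin^2\theta_{\rm W})+eAQ
\]
and $T_\pm=T_1\pm iT_2$. The generators $T_a$ and $Y$ are imaginary antisymmetric
matrices, and $(a,b)=a^\dagger b$. The vacuum value of $\chi$ is $vu$, with
$v=246$~GeV and $Qu=0$. Define the real symmetric matrices
\[
z=4T_3^2,\qquad w=T_+T_-+T_-T_+=2\,[\,T(T+1)-T_3^2\,],
\]
and write $\av{O}=(u,Ou)$. The W mass and $\rho=1$ require
\begin{equation}
\av{w}=\av{z}=1 .
\label{norm}
\end{equation}
Two facts are used repeatedly. First, $T_-T_+=w/2-T_3$. Second, if $O$ is a real
polynomial in $w$ and $z$, then $OT_3$ is imaginary and antisymmetric. Hence
$(a,OT_3b)$ is imaginary for real $a$ and $b$, and $\av{OT_3}=0$.

The Goldstone directions are the unit vectors $G^0=2iT_3u$ and $G^+=\sqrt2\,T_+u$.
The physical bosons $h_i$, $H_r^+$ and $H_s^{++}$ correspond to orthonormal mass
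eigenvectors $e_i$, $E_r$ and $F_s$. The $e_i$ are real and orthogonal to $G^0$, and
the $E_r$ are orthogonal to $G^+$. For $\chi=vu+\delta\chi$ the cubic part of the kinetic
term is $v(\delta\chi,{\cal A}^2u)-i(\partial\delta\chi,{\cal A}\,\delta\chi)$. It contains
\begin{align*}
{\cal L}={}&\frac{h_i}{v}\,\big(2\mW^2\,\omega_i\,W^+W^-+\mZ^2\,\xi_i\,ZZ\big)\\
&+\Big[g\mZ f_r\,H_r^-W^+Z+\frac{g\mW}{2}\,k_s\,H_s^{--}W^+W^+
-\frac{ig}{2}\,c_{ri}\,W^+(h_i\partial H_r^--H_r^-\partial h_i)+{\rm h.c.}\Big],
\end{align*}
with
\begin{gather*}
\xi_i=(e_i,zu),\qquad \omega_i=(e_i,wu),\qquad c_{ri}=\sqrt2\,(E_r,T_+e_i),\\
f_r=2\sqrt2\,(E_r,T_+T_3u),\qquad k_s=2\,(F_s,T_+^2u).
\end{gather*}
Terms proportional to $T_+u$ drop out of $f_r$ because $(E_r,G^+)=0$.
The total strengths are described by
\[
\Delta=\sum_i\xi_i^2-1,\qquad K_1=\sum_r|f_r|^2,\qquad K_2=\sum_s|k_s|^2 .
\]

The vectors $zu$ and $wu$ are orthogonal to $G^0$, so that
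$\sum\xi_i^2=\av{z^2}$ and $\sum\omega_i^2=\av{w^2}$. The two facts above give
\begin{gather*}
|T_+T_3u|^2=\av{zw}/8,\qquad (G^+,T_+T_3u)=-\sqrt2/4,\\
4\,|T_+^2u|^2=\av{(w-2T_3)(w-6T_3-4)}=\av{w^2-4w+3z}.
\end{gather*}
Completeness of the mass eigenvectors and Eq.~(\ref{norm}) then yield
\begin{equation}
\Delta=\av{z(z-1)},\qquad K_1=\av{z(w-1)},\qquad K_2=\av{w^2-4w+3z},
\label{moments}
\end{equation}
and
\begin{equation}
\sum_i\omega_i^2=1+K_2 .
\label{ww}
\end{equation}
In the same way,
\[
\sum_r c_{ri}^*f_r=4\,\big[(T_+e_i,T_+T_3u)-(T_+e_i,G^+)(G^+,T_+T_3u)\big].
\]
Here $(T_+e_i,T_+T_3u)=-\xi_i/4+(e_i,wT_3u)/2$, where the last term is imaginary, and
$(T_+e_i,G^+)=\omega_i/\sqrt2$. The real part is
\begin{equation}
\omega_i-\xi_i={\rm Re}\sum_r c_{ri}^*f_r .
\label{wz}
\end{equation}
Equations~(\ref{ww}) and~(\ref{wz}) are instances of the general sum rules of Gunion,
Haber and Wudka~\cite{ghw}. They are rederived here to fix the normalization.

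If $u$ is itself a mass eigenvector and there is no singlet vacuum value, its couplings
are $\omega=\xi=1/|u|$. A multiplet of large hypercharge can leave these close to unity while
$\Delta$ is of order one. Information beyond the 125~GeV boson is therefore needed.

\section{Neutral Higgs Bosons of Any Mass}

Let $N$ be the largest value of $2|Y|$ among the multiplets with a vacuum value.
The first result is
\begin{equation}
\boxed{\;0\le\Delta\le(N+1)\,K_1\le\frac{N(N+1)}{4}\,K_2\;}
\label{first}
\end{equation}
and, for $N\ge2$, neither coefficient can be reduced. The neutral bosons other than the
125~GeV boson thus obey
\begin{equation}
\sum\xi_i^2\le1-\kZ^2+\frac{N(N+1)}{4}\,K_2 .
\label{firstlimit}
\end{equation}
Tree-level unitarity restricts complex multiplets to $T\le7/2$~\cite{hlp}, so that
$N\le7$. Every perturbative Higgs sector therefore has $\Delta\le8K_1\le14K_2$.

It was known that enhanced couplings require doubly charged
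bosons~\cite{fru,kundu}. Quantitative bounds exist for the WW
coupling~\cite{grinstein} and for models with custodial symmetry~\cite{lr}.
Equation~(\ref{first}) bounds the ZZ coupling, which determines the LEP
Higgs-strahlung rate, without that symmetry.

For the proof, $u$ is decomposed into orthogonal components of definite $T$ and
$n=2|Y|$. The averages in Eq.~(\ref{moments}) become sums over these components with
non-negative weights. A neutral component has $|T_3|=|Y|$, so that $n$ and $j=T-|Y|$ are
non-negative integers, and
\[
z=n^2,\qquad w=n+2j(j+n+1).
\]
Thus either $w=n$ or $w\ge3n+4$. With $a=z(z-1)$, $b_1=z(w-1)$ and $b_2=w^2-4w+3z$,
direct expansion gives
\begin{align*}
(n+1)\,b_1-a&=n^2(n+1)(w-n)\ \ge\ 0,\\
n\,b_2-4b_1&=n\,(w-n)(w-3n-4)\ \ge\ 0 .
\end{align*}
Since $n$ is an integer, $a\ge0$. It follows that $b_1\ge0$, and that $b_2\ge0$ for
$n\ge1$. For $n=0$ one has $b_2=w(w-4)\ge0$. The coefficients may therefore be
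increased from $n$ to $N$, giving $a\le(N+1)b_1$ and $4b_1\le Nb_2$ for every component.
Summation proves Eq.~(\ref{first}).

Optimality is shown with a renormalizable model. It contains a real triplet $\Xi$ and
symmetric tensors $\phi_n$ with $T=Y=n/2$ for $n=1,\dots,N$. The potential is
\[
V=\lambda\Big(|\phi_1|^2-\frac{v_1^2}{2}\Big)^2
+\sum_{n=2}^N\mu_n^2\,\big|\phi_n-\alpha_n\,{\rm Sym}(\phi_{n-1}\otimes\phi_1)\big|^2
+\mu_0^2\,\big|\vec\Xi-\alpha_0\,\phi_1^\dagger\vec\sigma\phi_1\big|^2 .
\]
It is non-negative and vanishes on a single gauge orbit, which conserves charge.
Each term after the first fixes one new multiplet, so only the three Goldstone bosons
are massless. The parameters $v_1$ and $\alpha_n$ allow any positive weights $p_n$
for $\phi_n$ and $p_0$ for $\Xi$. Equation~(\ref{norm}) holds if
\[
p_1=1-\sum_{n\ge2}n^2p_n,\qquad p_0=\frac14\sum_{n\ge2}n(n-1)\,p_n .
\]
The doublet and the real triplet have $a=b_1=b_2=0$, while $\phi_n$ has
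\[
(a,\,b_1,\,b_2)=n(n-1)\,\big(n(n+1),\;n,\;4\big).
\]
For fixed small $p_N$ and $p_2,\dots,p_{N-1}\to0$, one obtains $\Delta/K_1\to N+1$ and
$K_1/K_2\to N/4$, as claimed.

The Georgi--Machacek (GM) model~\cite{gm} provides a check. It has $N=2$ and
$(\Delta,K_1,K_2)=(3,1,2)\sin^2\theta_H$, so that both upper bounds are saturated.

\section{Neutral Higgs Bosons in the LEP Mass Range}

For light neutral bosons the dependence on $N$ can be removed. By Eq.~(\ref{wz}), their
ZZ and WW couplings can differ only through the couplings $c_{ri}$, and these determine
the decay rates $H^\pm\to W^\pm h_i$.

Let $I$ be a set of neutral bosons with masses up to $m$, not including the 125~GeV
boson. Suppose that every $H_r^\pm$ with $f_r\ne0$ has a mass
$M_r\ge M>\mW+\max(m,\mZ)$ and satisfies
\[
\sum_{i\in I}\Gamma(H_r^\pm\to W^\pm h_i)\le R\;\Gamma(H_r^\pm\to W^\pm Z).
\]
Its other decays are unrestricted. The second result is
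\begin{equation}
\boxed{\;\Big(\sum_{i\in I}\xi_i^2\Big)^{1/2}\le
\sqrt{1-\kW^2+K_2}+K_1\sqrt{R/\beta^3}\;}
\label{second}
\end{equation}
where $\beta=\beta(M,m)$ is defined by
\[
\beta^2(M,m)=\Big[1-\frac{(m+\mW)^2}{M^2}\Big]\Big[1-\frac{(m-\mW)^2}{M^2}\Big].
\]
Equation~(\ref{wz}) and charged Higgs boson decays have been combined before, to test a
negative ratio $\kW/\kZ$ for the 125~GeV boson~\cite{sign}. Here they are applied to
the additional bosons.

For the proof, let $x=\mW^2/M_r^2$ and $y=\mZ^2/M_r^2$. The vertices of Section~2 give
the two-body widths
\begin{align*}
\Gamma(H_r^\pm\to W^\pm h_i)&=\frac{M_r^3}{16\pi v^2}\,|c_{ri}|^2\,\beta^3(M_r,m_i),\\
\Gamma(H_r^\pm\to W^\pm Z)&=\frac{M_r^3}{16\pi v^2}\,|f_r|^2\,\beta(M_r,\mZ)\,
\big[(1-x-y)^2+8xy\big].
\end{align*}
Above threshold $\beta\le1$, and $\beta$ increases with its first argument and decreases
with its second. Hence $\beta(M_r,m_i)\ge\beta(M,m)$. Above the WZ threshold $x+y<2/3$,
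so that the square bracket is at most $(1-x-y)^2+2(x+y)^2\le1$.
The condition on the widths therefore implies
\[
\sum_{i\in I}|c_{ri}|^2\le|f_r|^2\,R/\beta^3 .
\]
Equation~(\ref{wz}) and the triangle inequality give
\[
\Big(\sum_{i\in I}(\xi_i-\omega_i)^2\Big)^{1/2}
\le\sum_r|f_r|\Big(\sum_{i\in I}|c_{ri}|^2\Big)^{1/2}\le K_1\sqrt{R/\beta^3}.
\]
By Eq.~(\ref{ww}), $\sum_{i\in I}\omega_i^2\le1-\kW^2+K_2$. A second use of the triangle
inequality proves Eq.~(\ref{second}).

For $R=0$ the bound becomes
\begin{equation}
\sum_{i\in I}\xi_i^2\le1-\kW^2+K_2
\label{secondlimit}
\end{equation}
for all multiplets. The coefficient of $K_2$, which reaches 14 in
Eq.~(\ref{firstlimit}), is reduced to one. It cannot be reduced below $5/6$. The two
custodial singlets of the GM model have $R=0$, and their $\xi^2$ values add up to
$1+\frac53\sin^2\theta_H=1+\frac56K_2$~\cite{gm}.

\section{Charged Higgs Bosons}

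Since $K_1\le NK_2/4$, a limit on $K_2$ suffices for both results. Two cases are considered.

In case A, one doubly charged boson couples to WW. Its mass lies between 200 and
1500~GeV, and it decays only into $\rm W^\pm W^\pm$. Its vector-boson-fusion rate and its
width depend only on its mass and on $K_2$. They equal those of the GM model with
$2\sin^2\theta_H=K_2$. For this signal ATLAS excludes $\sin\theta_H$ above 0.11 to 0.42,
depending on the mass, at 95\% CL~\cite{ssww}. Thus $K_2<0.025$ at the most sensitive mass,
and $K_2<0.353$ over the whole range. The stronger combination with the WZ
channel~\cite{atlascomb} is not used, because it assumes the GM relation between $K_1$
and $K_2$.

In case B, all doubly charged bosons that couple to WW are heavier than some value
$M_{++}$. Their number and their decays are arbitrary. Tree-level unitarity of
$\rm W^+W^-$ scattering, $|{\rm Re}\,a_0|\le1/2$, requires~\cite{grinstein}
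\[
\sum_i\omega_i^2m_i^2+\frac12\sum_s|k_s|^2M_s^2\le\frac{2\pi\sqrt2}{G_{\rm F}}=4\pi v^2 .
\]
The right-hand side equals $0.76~{\rm TeV}^2$; this value is used in place of the smaller
number quoted in Ref.~\cite{grinstein}. It follows that $K_2\le8\pi v^2/M_{++}^2$, which is
below 0.68 for $M_{++}=1500$~GeV.

The LHC benchmark~\cite{atlascomb} also takes the singly charged boson that couples to WZ
to have a mass of at least 200~GeV and to decay only into WZ. This implies $R=0$, and
Eq.~(\ref{secondlimit}) then applies for $m<200~{\rm GeV}-\mW=119.6$~GeV.

\section{Arbitrary Higgs Boson Decays}

Table~\ref{tab:xi} lists the limits that follow from Eq.~(\ref{kappa}) and the three
values of $K_2$. The last two rows use $K_1\le7K_2/4$ and
$\beta^3(300~{\rm GeV},116~{\rm GeV})>0.42$.

Case B has one experimental input and holds at 95\% CL. Case A has two, and holds at
90\% CL or more by the union bound. In the first four rows the two inputs enter
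linearly. These rows keep 95\% CL for jointly Gaussian errors, because the standard
deviation of a sum does not exceed the sum of the standard deviations.

\begin{table}[htb]
\centering
\begin{tabular}{ll|cc|c}
 & & \multicolumn{2}{c|}{Case A} & Case B\\
Neutral mass & Conditions & best mass & any mass & $M_{++}=1500$\\
 & & $K_2<0.025$ & $K_2<0.353$ & $K_2<0.68$\\ \hline
any & $N\le2$ & 0.24 & 0.73 & 1.22\\
any & $N\le4$ & 0.33 & 1.97 & 3.60\\
any & $N\le7$ & 0.55 & 5.15 & 9.72\\ \hline
$\le119$ & any $N$, $M=200$, $R=0$ & 0.23 & 0.56 & 0.88\\
$\le116$ & $N\le7$, $M=300$, $R=0.05$ & 0.24 & 0.92 & 1.82\\
$\le116$ & $N\le7$, $M=300$, $R=1$ & 0.30 & 2.88 & 7.70
\end{tabular}
\caption{Upper limits on $\sum\xi_i^2$ for the additional neutral Higgs bosons, from
Eq.~(\ref{firstlimit}) (upper part) and Eq.~(\ref{second}) (lower part). The column headings
refer to the doubly charged boson. Masses are in GeV.}
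\label{tab:xi}
\end{table}

The fourth row excludes $\xi^2=1$ up to 119~GeV in both cases and for all multiplets.
For a heavier singly charged boson the exclusion extends to $M-\mW$. In case A the first
row excludes $\xi^2=1$ at every mass if $|Y|\le1$, with no condition on the singly charged
bosons. The limits apply to the sum over all states in the mass range, so they cannot be
evaded by sharing the coupling among many bosons.

A weaker statement needs no assumption on any charged Higgs boson decay. If the
additional bosons have $\sum\xi_i^2\ge1$, Eq.~(\ref{firstlimit}) gives
$K_2>3.2/[N(N+1)]$. By the unitarity bound, a doubly charged boson must then exist below
1.7~TeV for $N=2$, and below 5.2~TeV for any $N\le7$.

The limits do not reach $\xi^2\approx0.1$, the value associated in Ref.~\cite{sopczak}
with the LEP excess near 98~GeV. That excess is examined directly in Ref.~\cite{janot}.

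\section{Conclusions}

The HZZ coupling of additional Higgs bosons is bounded in every scalar sector by the
couplings of the 125~GeV boson and of the charged Higgs bosons. Equation~(\ref{first})
gives the optimal coefficients for arbitrary masses. Equation~(\ref{second}) removes the
dependence on the multiplets in the LEP mass range.

Table~\ref{tab:summary} compares the resulting mass limit with earlier ones. The gain
concerns flavour-independent and arbitrary decays in sectors with multiplets larger than
doublets. There is no gain for models with only doublets and singlets, or for decay modes
that the LHC has already searched for directly. Unlike the direct limit of 81~GeV, the
limit of 119~GeV is conditional. It does not cover charged bosons below 200~GeV that couple
to WW or WZ, sizeable cascade decays of such bosons, or a contamination of the 125~GeV
samples.

\begin{table}[htb]
\centering
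\begin{tabular}{l|c|l|c}
Decay mode & LEP 2001~\cite{sopczak} & Later direct searches & This work\\ \hline
SM & 114.1 & 114.4~\cite{lepfinal}, extended at the LHC~\cite{direct} & no gain\\
Invisible & 114.4 & extended at the LHC~\cite{direct} & no gain\\
Fermiophobic & 108.2 & extended at the LHC~\cite{direct} & no gain\\
Flavour-independent & 112.9 & -- & 119\\
Arbitrary & -- & 81~\cite{opal} & 119
\end{tabular}
\caption{Lower mass limits in GeV for $\xi^2=1$. The last column holds for all scalar
multiplets under the conditions of Sections~1 and~5.}
\label{tab:summary}
\end{table}

\begin{thebibliography}{99}
\bibitem{sopczak} A.~Sopczak, \emph{Complete LEP Data: Status of Higgs Boson Searches},
hep-ph/0112082.
\bibitem{lepfinal} ALEPH, DELPHI, L3 and OPAL Collaborations, Phys.\ Lett.\ B 565 (2003) 61.
\bibitem{opal} OPAL Collaboration, Eur.\ Phys.\ J.\ C 27 (2003) 311.
\bibitem{nature} ATLAS Collaboration, Nature 607 (2022) 52;
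CMS Collaboration, Nature 607 (2022) 60.
\bibitem{comb26} ATLAS Collaboration, arXiv:2608.07332; CMS Collaboration, arXiv:2602.18611.
\bibitem{ghw} J.F.~Gunion, H.E.~Haber and J.~Wudka, Phys.\ Rev.\ D 43 (1991) 904.
\bibitem{robens} For a recent review see T.~Robens, arXiv:2604.27541.
\bibitem{cdh} D.~Choudhury, A.~Datta and K.~Huitu, hep-ph/0302141.
\bibitem{hlp} K.~Hally, H.E.~Logan and T.~Pilkington, Phys.\ Rev.\ D 85 (2012) 095017.
\bibitem{fru} A.~Falkowski, S.~Rychkov and A.~Urbano, JHEP 04 (2012) 073.
\bibitem{kundu} A.~Kundu et al., arXiv:2411.14126.
\bibitem{grinstein} B.~Grinstein, C.W.~Murphy, D.~Pirtskhalava and P.~Uttayarat,
arXiv:1401.0070. The unitarity bound is their Eq.~(19), with $a_i=\omega_i$ and
$2b_s=|k_s|$.
\bibitem{lr} H.E.~Logan and V.~Rentala, Phys.\ Rev.\ D 92 (2015) 075011.
\bibitem{gm} H.~Georgi and M.~Machacek, Nucl.\ Phys.\ B 262 (1985) 463;
M.S.~Chanowitz and M.~Golden, Phys.\ Lett.\ B 165 (1985) 105;
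J.F.~Gunion, R.~Vega and J.~Wudka, Phys.\ Rev.\ D 42 (1990) 1673.
\bibitem{sign} C.H.~de Lima and D.~Stolarski, arXiv:2404.10815;
D.~Das et al., \emph{Sign of the $hZZ$ coupling and implication for new physics} (2024).
\bibitem{ssww} ATLAS Collaboration, JHEP 04 (2024) 026, arXiv:2312.00420.
\bibitem{atlascomb} ATLAS Collaboration, Phys.\ Lett.\ B 860 (2025) 139137, arXiv:2407.10798.
\bibitem{janot} P.~Janot, arXiv:2407.10948.
\bibitem{direct} ATLAS Collaboration, Phys.\ Lett.\ B 716 (2012) 1 (SM) and
JHEP 08 (2022) 104 (invisible);
CMS Collaboration, Phys.\ Lett.\ B 725 (2013) 36 (fermiophobic).
\end{thebibliography}

\end{document}
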